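\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\triv}{\mathrm{triv}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\arraystretch}{1.5}

\begin{document}

\title[Dunkl operators modulo $p$-th powers]{Dunkl Operators Modulo $p$-th Powers and Characters for Rational Cherednik Algebras of Finite Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Balagovi\'c and Chen for the character of the irreducible module with trivial lowest weight over the rational Cherednik algebra of $GL_n(\F_q)$ in defining characteristic. Unless the group is $GL_2(\F_2)$, they follow from one congruence: modulo $p$-th powers, a Dunkl operator is in each degree an explicit multiple of a partial derivative. We also prove the formulas for $SL_n(\F_q)$. All small groups are treated by hand.
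\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic $p$, let $q=p^r$, and let $G$ be $GL_n(\F_q)$ or $SL_n(\F_q)$, acting on $\h=\Bbbk^n$. The rational Cherednik algebra $H_{t,c}(G,\h)$ acts on the polynomial ring $S\h^*$, with $y\in\h$ acting by a Dunkl operator $D_y$. This module has a unique irreducible graded quotient $L_{t,c}(\triv)$.

The main theorem of Balagovi\'c and Chen \cite[Section 4]{BC} gives the character of $L_{1,c}(\triv)$ for $GL_n(\F_q)$ and every $c$. Their paper also covers $t=0$ and $SL_n(\F_q)$. Their proof, the only one of the general statement that we know of, works with the contravariant form. It finds singular vectors in degree $p$, shows that the matrices of the form are diagonal, compares the diagonal entries using an irreducibility theorem of Krop, and then evaluates some of the entries. The generic character is obtained from a degeneration to $c=0$. The groups $GL_2(\F_2)$, $GL_3(\F_2)$ and $SL_2(\F_3)$ are settled by computer.

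We replace these steps by a formula for the operators themselves. For $GL_n(\F_q)$ with $(q,n)\ne(2,2)$,
\[
D_yf\equiv(t+\kappa_d)\,\partial_yf \pmod{\langle x_1^p,\ldots,x_n^p\rangle},\qquad f\in S^d\h^*,
\]
where the constants $\kappa_d$ are explicit and at most two of them are nonzero. So $L_{t,c}(\triv)$ is the ring $S\h^*/\langle x_1^p,\ldots,x_n^p\rangle$, cut off at the first degree $d$ with $t+\kappa_d=0$. This treats generic and special $c$, and $t=0$ and $t=1$, at once. The proof uses the binomial theorem and the values of $\sum_{a\in\F_q}a^k$. It needs no contravariant form, no representation theory of $G$, and no degeneration.

Some of the ideas are borrowed. Collecting the reflections with a common hyperplane, so that power sums over $\F_q$ appear, is the basic computational device of \cite{BC}. What we add is to keep the resulting sum in product form and to derive from it the congruence above, including in the degrees where $c$ matters. The divisibility of such sums is also familiar in modular invariant theory, where it is expressed through the transfer and the different; see \cite[Section 1]{Br}. For $GL_2(\F_2)\cong S_3$ there are later proofs, by Lian \cite{Li} and Cai and Kalinov \cite{CK} for various parameters and by Balagovi\'c and Barnes \cite{BB} for all of them. For this group we use the Euler element to locate singular vectors, as \cite{BB} does, but in dihedral coordinates, which leaves four monomials to check. For $SL_2(\F_3)$ we test irreducibility on the socle, as Devadas and Sam \cite{DS} do, and combine this with a version of the usual Fourier automorphism of a Cherednik algebra.

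Section 2 recalls the definitions and records three elementary lemmas. Section 3 proves the main theorem, Theorem \ref{main}. Section 4, which is not needed for the main theorem, proves its counterpart for $SL_n(\F_q)$, Theorem \ref{sln}.

\section{Definitions and preliminary lemmas}

\subsection{Notation}
Throughout, $n\ge2$. Let $y_1,\ldots,y_n$ be the standard basis of $\h$ and $x_1,\ldots,x_n$ the dual basis of $\h^*$. Write $\h_\F$ and $\h^*_\F$ for their $\F_q$-spans, and $(\cdot,\cdot)$ for the pairing. Put
\[
I=\langle x_1^p,\ldots,x_n^p\rangle\subset S\h^*,\qquad A=S\h^*/I .
\]
The ideal $I$ contains the $p$-th power of every linear form, and it is stable under $G$ and under all $\partial_y$. The character of a graded $G$-representation $V$ is $\chi_V(z)=\sum_d[V_d]z^d$, with coefficients in the Grothendieck group. We abbreviate $\chi_{S\h^*}$ to $\chi_S$. If $n=2$ and $f,g$ are coprime homogeneous invariants of degrees $i,j$, the Koszul resolution gives
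\begin{equation}\label{koszul}
\chi_{S\h^*/\langle f,g\rangle}(z)=\chi_S(z)(1-z^i)(1-z^j).
\end{equation}

\subsection{Rational Cherednik algebras and Dunkl operators}
A reflection is an element $s\in G$ such that $1-s$ has rank one. It is determined by the tensor $\alpha_s\otimes\alpha_s^\vee\in\h_\F^*\otimes\h_\F$ for which $s.x=x-(\alpha_s^\vee,x)\alpha_s$ for all $x\in\h^*$. Let $t\in\Bbbk$, and let $s\mapsto c_s\in\Bbbk$ be a class function on reflections. The algebra $H_{t,c}=H_{t,c}(G,\h)$ is $\Bbbk G\ltimes T(\h\oplus\h^*)$ modulo
\begin{equation}\label{rel}
[x,x']=[y,y']=0,\qquad [y,x]=t(y,x)-\sum_sc_s(y,\alpha_s)(\alpha_s^\vee,x)\,s .
\end{equation}
After rescaling $(t,c)$ we may assume that $t\in\{0,1\}$.

The Verma module $M=M_{t,c}(\triv)$ is induced from the trivial representation of $G$, with $\h$ acting by zero. The PBW theorem \cite[Theorem 2.1]{Gr} says that multiplication $S\h^*\otimes\Bbbk G\otimes S\h\to H_{t,c}$ is bijective. Thus $M=S\h^*$, and $y\in\h$ acts by
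\[
D_y=t\partial_y+\sum_sc_s\frac{(y,\alpha_s)}{\alpha_s}(s-1).
\]
Two identities are immediate from this formula:
\begin{align}
D_y(gf)&=gD_yf+t(\partial_yg)f&&\text{for }g\in(S\h^*)^G,\label{leibniz}\\
\sum_ix_iD_{y_i}&=td-Z&&\text{on }S^d\h^*,\text{ where }Z=\sum_sc_s(1-s).\label{euler}
\end{align}

\subsection{The irreducible module $L_{t,c}(\triv)$}
Proper graded submodules of $M$ vanish in degree zero, so there is a largest one, $J$. We put $L_{t,c}(\triv)=M/J$. Explicitly, $J$ consists of the $f$ such that every element of $S\h.f$ has zero constant term. This is the kernel of the contravariant form, so the definition agrees with the one in \cite{BC}. By a \emph{singular vector} we mean a nonzero homogeneous vector of positive degree killed by all $D_y$.

\begin{lemma}\label{sing}
Let $N$ be a nonzero graded quotient of $M$, and let $\bar J$ be the kernel of $N\to L_{t,c}(\triv)$. If $N$ has no singular vectors of degree at most $d$, then $\bar J_d=0$.
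\end{lemma}
\begin{proof}
A nonzero homogeneous element of $\bar J$ of least degree is singular.
\end{proof}

\begin{lemma}\label{cut}
Suppose that for each $d\ge1$ there is $b_d\in\Bbbk$ such that $D_yf\equiv b_d\,\partial_yf\pmod I$ for all $y\in\h$ and $f\in S^d\h^*$. Let $e$ be the least $d$ with $b_d=0$, or $\infty$ if there is none. Then $L_{t,c}(\triv)=A/A_{\ge e}$.
\end{lemma}
\begin{proof}
Since $\partial_yI\subseteq I$, we have $D_yI\subseteq I$, so $A$ is a quotient module of $M$. Since $D_yA_e=0$, so is $A/A_{\ge e}$. A singular vector of $A/A_{\ge e}$ would be represented by a nonconstant polynomial with all exponents less than $p$ and all partial derivatives zero. There is no such polynomial, so Lemma \ref{sing} applies.
\end{proof}

\subsection{Power sums over a finite field}

\begin{lemma}\label{power}
For $k\ge0$, the sum $\sum_{a\in\F_q}a^k$ is $-1$ if $k$ is a positive multiple of $q-1$, and $0$ otherwise.
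\end{lemma}
\begin{proof}
The sum is $q=0$ for $k=0$, and $q-1=-1$ for a positive multiple of $q-1$. Otherwise some $b\in\F_q^\times$ has $b^k\ne1$, and multiplication by $b^k$ leaves the sum unchanged.
\end{proof}

\section{The module $L_{t,c}(\triv)$ for $GL_n(\F_q)$}

In this section $G=GL_n(\F_q)$. By Jordan normal form, the reflections with determinant $\lambda\in\F_q^\times$ on $\h^*$ form one conjugacy class $C_\lambda$. We write $c_\lambda$ for its parameter, and $c=c_1$ if $q=2$.

\subsection{Reflections with a common hyperplane}
Let $\alpha,\beta_2,\ldots,\beta_n$ be a basis of $\h_\F^*$. The substitutions
\[
s:\quad\alpha\mapsto\lambda\alpha,\qquad\beta_k\mapsto\beta_k+a_k\alpha\qquad(a_2,\ldots,a_n\in\F_q)
\]
are the elements of $C_\lambda$ with $\alpha_s$ proportional to $\alpha$, together with the identity if $\lambda=1$. Let $T_{\alpha,\lambda}$ be the sum of $\alpha^{-1}(s-1)$ over these substitutions. It does not depend on the choice of the $\beta_k$, and
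\[
D_y=t\partial_y+\sum_\lambda c_\lambda\Delta_{y,\lambda},\qquad \Delta_{y,\lambda}=\sum_\alpha(y,\alpha)\,T_{\alpha,\lambda},
\]
where $\alpha$ runs over any set of representatives of the lines in $\h_\F^*$.

\begin{lemma}\label{hyper}
Let $(q,n)\ne(2,2)$ and $m=(n-1)(q-1)$. Modulo $I$,
\[
T_{\alpha,\lambda}\big(\alpha^i\beta_2^{j_2}\cdots\beta_n^{j_n}\big)\equiv
\begin{cases}(-1)^{n-1}\lambda^i\alpha^{i+m-1}&\text{if }j_2=\cdots=j_n=q-1,\\ 0&\text{otherwise.}\end{cases}
\]
In particular, $T_{\alpha,\lambda}(S^d\h^*)\subseteq I$ unless $m\le d\le p$.
\end{lemma}
\begin{proof}
There are $q^{n-1}$ substitutions, so the terms $-1$ in $\sum(s-1)$ add up to zero. The left side is therefore
\[
\lambda^i\alpha^{i-1}\prod_{k=2}^n\ \sum_{a\in\F_q}(\beta_k+a\alpha)^{j_k}.
\]
By Lemma \ref{power},
\[
\sum_{a\in\F_q}(\beta+a\alpha)^j=-\binom j{q-1}\alpha^{q-1}\beta^{j-q+1}+\big(\text{a multiple of }\alpha^{2(q-1)}\big),
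\]
the first term being absent if $j<q-1$. Hence both sides of the claim are divisible by $\alpha^{m-1}$, and if $m>p$ both lie in $I$.

If $m\le p$, then $q=p$. The multiples of $\alpha^{2(q-1)}$ contribute a multiple of $\alpha^{m+p-2}$, which lies in $I$ because $m\ge2$. Finally, $\binom j{p-1}\beta^{j-p+1}\in I$ unless $j=p-1$: the binomial coefficient is divisible by $p$ for $p\le j\le2p-2$, and the exponent is at least $p$ for $j\ge2p-1$.
\end{proof}

\subsection{Dunkl operators modulo $p$-th powers}

\begin{prop}\label{key}
Let $(q,n)\ne(2,2)$. For all $y\in\h$ and $f\in S^d\h^*$,
\[
D_yf\equiv(t+\kappa_d)\,\partial_yf\pmod I,\qquad
\kappa_d=\begin{cases}
-\sum_\lambda c_\lambda&\text{if }(q,n)=(p,2),\ d=p-1,\\
\sum_\lambda\lambda c_\lambda&\text{if }(q,n)=(p,2),\ d=p,\\
c&\text{if }(q,n)=(2,3),\ d=2,\\
0&\text{otherwise.}
\end{cases}
\]
\end{prop}
\begin{proof}
The first three cases are the only ones with $(n-1)(q-1)\le d\le p$, so Lemma \ref{hyper} settles all the others. In those three cases we evaluate $\Delta_{y,\lambda}$ on a spanning set, using Lemmas \ref{hyper} and \ref{power}.

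Let $(q,n)=(p,2)$, so $p$ is odd. As $\beta,\delta$ runs over the bases of $\h_\F^*$, the powers $\beta^{p-1}$ span $S^{p-1}\h^*$, since the $(x_1+ax_2)^{p-1}$ with $a\in\F_p$ are independent by the Vandermonde determinant. Hence the products $\delta\beta^{p-1}$ span $S^p\h^*$. Represent the lines by $\beta$ and by $\alpha_a=\delta+a\beta$ for $a\in\F_p$. The operator $T_{\beta,\lambda}$ kills $\beta^{p-1}$ and $\delta\beta^{p-1}$, because the exponent of $\delta$ is less than $p-1$. For the other lines, writing $\delta\beta^{p-1}=\alpha_a\beta^{p-1}-a\beta^p$, we have
\[
T_{\alpha_a,\lambda}(\beta^{p-1})=-\alpha_a^{p-2},\qquad T_{\alpha_a,\lambda}(\delta\beta^{p-1})=-\lambda\alpha_a^{p-1}.
\]
On polynomials in $a$ of degree at most $p$, the operation $-\sum_a$ extracts the coefficient of $a^{p-1}$. Thus
\begin{align*}
\Delta_{y,\lambda}(\beta^{p-1})&=-\sum_a(y,\alpha_a)\alpha_a^{p-2}=(y,\beta)\beta^{p-2}=-\partial_y(\beta^{p-1}),\\
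\Delta_{y,\lambda}(\delta\beta^{p-1})&=-\lambda\sum_a(y,\alpha_a)\alpha_a^{p-1}=\lambda\big((y,\delta)\beta^{p-1}-(y,\beta)\delta\beta^{p-2}\big)=\lambda\,\partial_y(\delta\beta^{p-1}).
\end{align*}

Let $(q,n)=(2,3)$. As $\beta,\beta',\delta$ runs over the bases of $\h_\F^*$, the products $\beta\beta'$ span $S^2\h^*$, since $\beta^2=\beta\beta'+\beta(\beta+\beta')$. If $\alpha$ is in the span of $\beta$ and $\beta'$, then $T_{\alpha,1}(\beta\beta')=0$, because $\delta$ does not occur in $\beta\beta'$. Otherwise $\alpha=\delta+a\beta+a'\beta'$ and $T_{\alpha,1}(\beta\beta')=\alpha$. Summing over $a,a'\in\F_2$ extracts the coefficient of $aa'$, so
\[
\Delta_{y,1}(\beta\beta')=\sum_{a,a'}(y,\alpha)\alpha=(y,\beta)\beta'+(y,\beta')\beta=\partial_y(\beta\beta').\qedhere
\]
\end{proof}

\subsection{The group $GL_2(\F_2)$}

\begin{prop}\label{small}
Let $G=GL_2(\F_2)$. If $c=t$, then $L_{t,c}(\triv)=\triv$. If $c\notin\{0,t\}$, then $L_{t,c}(\triv)=N_t$, where
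\[
N_0=S\h^*/\langle F_2,F_3\rangle,\qquad N_1=S\h^*/\langle F_2^2,F_3^2\rangle
\]
for coprime invariants $F_2,F_3$ of degrees $2,3$.
\end{prop}
\begin{proof}
Let $\omega$ be a primitive cube root of unity, $u=x_1+\omega x_2$ and $v=x_1+\omega^2x_2$. The three reflections are $u\mapsto\zeta v$, $v\mapsto\zeta^{-1}u$ with $\zeta^3=1$, and $\alpha_s$ is proportional to $u+\zeta v$. Take $F_2=uv$ and $F_3=u^3+v^3$. By \eqref{leibniz}, $N_t$ is a quotient module of $M$.

Let $D=D_y$, where $(y,u)=1$ and $(y,v)=0$. Then $D(v)=c\sum_\zeta\zeta^{-1}=0$, and
\[
D(u^k)=tku^{k-1}+c\sum_\zeta\frac{u^k+\zeta^kv^k}{u+\zeta v}=tku^{k-1}+c\,(u^{k-1}+u^{k-4}v^3+u^{k-7}v^6+\cdots).
\]
If $c=t$, then $D$ kills $\h^*$. By the symmetry between $u$ and $v$ so does every Dunkl operator, and $L_{t,c}(\triv)=\triv$.

Now let $c\notin\{0,t\}$, and suppose that $f\in N_t$ is singular of degree $d$. By \eqref{euler}, $Zf=td\,f$. We have
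\[
Z(u^iv^j)=\begin{cases}c\,u^iv^j&\text{if }3\nmid i-j,\\ c\,(u^iv^j+u^jv^i)&\text{if }3\mid i-j.\end{cases}
\]
The two kinds of monomials span complementary subspaces of $N_t$. On the first $Z=c\ne td$, and on the second $Z^2=0$. So $f$ lies in the second, and $td=0$.

If $t=0$, then $f$ is a polynomial in $uv,u^3,v^3$, and hence a scalar multiple of $u^3$ in $N_0$. But $D(u^3)=cu^2\ne0$. If $t=1$, then $d$ is even, so $f$ is a polynomial in $uv,u^6,v^6$. Since $u^2v^2=0$ and $v^6=u^6$ in $N_1$, it is a scalar multiple of $uv$, $u^6$ or $uv\cdot u^6$. But in $N_1$, using \eqref{leibniz},
\[
D(uv)=v,\qquad D(u^6)=cu^5,\qquad D(uv\cdot u^6)=(1+c)u^6v,
\]
and none of these is zero. So $N_t$ has no singular vectors, and Lemma \ref{sing} applies.
\end{proof}

\subsection{Characters}
The two propositions together give the theorem of \cite{BC}.

\begin{thm}\label{main}
Let $G=GL_n(\F_q)$, with $q=p^r$ and $n\ge2$. For all $c$, the character and the Hilbert series of $L_{1,c}(\triv)$ are given by the following table.
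\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$(q,n)$&$c$&character&Hilbert series\\ \hline\hline
$\ne(2,2)$&not listed below&$\chi_A(z)$&$\big(\frac{1-z^p}{1-z}\big)^n$\\ \hline
$(2,2)$&$c\ne0,1$&$\chi_S(z)(1-z^4)(1-z^6)$&$\frac{(1-z^4)(1-z^6)}{(1-z)^2}$\\ \hline\hline
$(2,3)$&$c=1$&$[\triv]+[\h^*]z$&$1+3z$\\ \hline
$(p,2)$, $p\ne2$&$\sum c_\lambda=1$&$\sum_{i=0}^{p-2}[S^i\h^*]z^i$&$\sum_{i=0}^{p-2}(i+1)z^i$\\ \hline
$(p,2)$, $p\ne2$&$\sum c_\lambda\ne1$, $\sum\lambda c_\lambda=-1$&$\sum_{i=0}^{p-1}[S^i\h^*]z^i$&$\sum_{i=0}^{p-1}(i+1)z^i$\\ \hline
$(2,2)$&$c=1$&$[\triv]$&$1$\\ \hline
$(2,2)$&$c=0$&$[\triv]+[\h^*]z+[\triv]z^2$&$1+2z+z^2$\\ \hline
\end{tabular}
\end{center}
The character of $L_{0,c}(\triv)$ is $[\triv]$, unless $(q,n)=(2,2)$ and $c\ne0$. In that case it is $\chi_S(z)(1-z^2)(1-z^3)$, and the Hilbert series is $1+2z+2z^2+z^3$.
\end{thm}
\begin{proof}
Let $(q,n)\ne(2,2)$. By Proposition \ref{key} and Lemma \ref{cut}, $L_{t,c}(\triv)=A/A_{\ge e}$, where $e$ is the least $d\ge1$ with $t+\kappa_d=0$. For $t=0$ we get $e=1$. For $t=1$ we get $e=2$, $p-1$ and $p$ in the third, fourth and fifth rows, and $e=\infty$ otherwise. Since $A_i=S^i\h^*$ for $i<p$, the characters are as stated.

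For $(q,n)=(2,2)$, Proposition \ref{small} and \eqref{koszul} cover everything except $t=1$, $c=0$. There $D_y=\partial_y$, so Lemma \ref{cut} gives $L_{1,0}(\triv)=A=\Bbbk\oplus\h^*\oplus\Bbbk F_2$.
\end{proof}

\section{The module $L_{t,c}(\triv)$ for $SL_n(\F_q)$}

\subsection{Classes of reflections}\label{classes}
Now let $G=SL_n(\F_q)$. Its set of reflections is $C_1$. The centralizer in $GL_n(\F_q)$ of the reflection $x_2\otimes y_1$ contains every diagonal matrix whose first two entries are equal. If $n\ge3$ or $p=2$, such matrices have all possible determinants, so $C_1$ is a single class in $G$. The Dunkl operators, and therefore $J$, are then those of $GL_n(\F_q)$ with $c_1=c$ and all other $c_\lambda=0$.

Suppose instead that $n=2$ and $p$ is odd. For $x=a_1x_1+a_2x_2$ put $\hat x=a_2y_1-a_1y_2$. The map $x\mapsto\hat x$ is a $G$-isomorphism $\h^*\to\h$, and $(\hat x,x')$ is skew-symmetric in $x,x'$. The reflections are the tensors $\gamma\,\alpha\otimes\hat\alpha$ with $\gamma\in\F_q^\times$ and $0\ne\alpha\in\h_\F^*$. Since $G$ is transitive on such $\alpha$, there are two classes: $C_Q$, where $\gamma$ is a square, and $C_R$, where it is not. We call their parameters $c_Q$ and $c_R$. If $\gamma$ is fixed and $\alpha$ varies, each element of the class is obtained twice, from $\pm\alpha$.

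\begin{lemma}\label{two}
Let $G=SL_2(\F_q)$ with $q$ odd, and let $f\in S^d\h^*$. If $q>3$ or $d\le2$, then the congruence of Proposition \ref{key} holds, with $c_1=(c_Q+c_R)/2$ and all other $c_\lambda=0$.
\end{lemma}
\begin{proof}
It is enough to show that the coefficients of $c_Q$ and $c_R$ in $D_yf$ agree modulo $I$. Write $\alpha=a_1x_1+a_2x_2$. From $s.x=x-\gamma(\hat\alpha,x)\alpha$ we get $(s-1)f=\sum_{k=1}^d\gamma^k\alpha^kf_k$, where $f_k$ is a homogeneous polynomial of degree $k$ in $a_1,a_2$, with coefficients in $S\h^*$ that do not depend on $\gamma$. The class of $\gamma$ thus contributes
\[
\frac12\sum_{k=1}^d\gamma^k\sum_{a_1,a_2\in\F_q}(y,\alpha)\,\alpha^{k-1}f_k .
\]
The terms with $k>p$ lie in $I$. In the others, the inner summand is homogeneous in $a_1,a_2$ of degree $2k\le2\min(p,d)<3(q-1)$. By Lemma \ref{power}, the only monomial of such a degree with nonzero sum is $(a_1a_2)^{q-1}$. So only $k=q-1$ can contribute, and then $\gamma^k=1$.
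\end{proof}

\subsection{The group $SL_2(\F_3)$}
For this group we use four classical facts.
\begin{itemize}
\item $G$ has a normal subgroup $\Gamma$ of order $8$ and index $3$.
\item The irreducible representations of $G$ over $\Bbbk$ are $\triv$, $\h^*$ and $S^2\h^*$ \cite{BN}.
\item $(S\h^*)^G=\Bbbk[F_4,F_6]$, with $F_4,F_6$ coprime and homogeneous of degrees $4,6$ \cite{Di}.
\item A complete intersection is Gorenstein \cite[Chapter 21]{Ei}. In particular, every nonzero ideal of $N=S\h^*/\langle F_4^3,F_6^3\rangle$ contains the top graded piece $N_{28}$, which is one-dimensional.
\end{itemize}
By \eqref{leibniz}, $N$ is a quotient module of $M=M_{1,c}(\triv)$.

\begin{prop}\label{sl23}
Let $G=SL_2(\F_3)$. If $c_Q\ne c_R$ and $c_Q+c_R\notin\F_3$, then $L_{1,c}(\triv)=N$.
\end{prop}
\begin{proof}
The first three steps show that $N$ has no singular vectors of degree at most $14$. The last step shows that this is enough.

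\emph{Step 1: the possible degrees.} By \eqref{euler} and Lemma \ref{two}, $Z$ acts on $\triv$, $\h^*$ and $S^2\h^*$ by $0$, $0$ and $c_Q+c_R$. Let $W$ be the common kernel of the $D_y$ in degree $d>0$ of $M$ or of $N$, and suppose $W\ne0$. It is a $G$-representation on which $Z$ acts by $d$. Since $c_Q+c_R\notin\F_3$, it has no composition factor $S^2\h^*$, and so $3\mid d$. As $-1\in G$ acts by $(-1)^d$, the factors of $W$ are all $\triv$ if $d$ is even, and all $\h^*$ if $d$ is odd.

This leaves $d=3,6,9,12$. In these degrees $N_{d-1}=M_{d-1}$, so singular vectors of $N$ lift to singular vectors of $M$. We therefore take $W\subseteq M_d$ and show that it maps to zero in $N$.

\emph{Step 2: $d=6,12$.} By Maschke's theorem $\Gamma$ acts trivially on $W$. Since $G/\Gamma$ is abelian, the four elements of $C_Q$ act on $W$ by a single unipotent operator $\sigma$. The elements of $C_R$ are their inverses. So on $W$,
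\[
0=Z=c_Q(1-\sigma)+c_R(1-\sigma^{-1})=(c_Q-c_R\sigma^{-1})(1-\sigma).
\]
The first factor is invertible because $c_Q\ne c_R$. Hence $\sigma=1$, and every $f\in W$ is invariant. By \eqref{leibniz} the partial derivatives of $f$ vanish, so $f$ is a cube. Its cube root is unique and hence invariant, so $f\in\langle F_4^3,F_6^3\rangle$.

\emph{Step 3: $d=3,9$.} If $W\ne0$, there is a $G$-embedding $\theta:\h^*\to W$. The polynomial $g=x_1\theta(x_2)-x_2\theta(x_1)$ is invariant. The commutators $[y_1,x_i]$ lie in $\Bbbk G$, so they commute with $\theta$, and
\[
\partial_{y_1}g=D_{y_1}g=\theta\big([y_1,x_1].x_2-[y_1,x_2].x_1\big)=\theta\big(x_2D_{y_1}x_1-x_1D_{y_1}x_2\big)=\theta(x_2).
\]
The last equality holds because $D_y=\partial_y$ in degree one, by Lemma \ref{two}. The invariants of degree $d+1\in\{4,10\}$ form a line, which contains $x_1x_2^d-x_2x_1^d$. So $\theta(x_2)$ is a nonzero multiple of $x_2^d$. However,
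\[
D_{y_1}(x_2^d)=(c_Q-c_R)\sum_{a\in\F_3}(x_1+ax_2)^{d-1},
\]
and the coefficient of $x_2^{d-1}$ here is $c_R-c_Q\ne0$. Thus $W=0$.

\emph{Step 4: exchanging $\h$ and $\h^*$.} Let $\bar J$ be the kernel of $N\to L_{1,c}(\triv)$. By Lemma \ref{sing}, $\bar J_{14}=0$. The hypotheses also hold for $-c$, so $L_{1,-c}(\triv)_{14}=N_{14}\ne0$. Writing each reflection as $\gamma_s\alpha_s\otimes\hat\alpha_s$, the last relation in \eqref{rel} becomes
\[
[\hat x,x']=(\hat x,x')+\sum_sc_s\gamma_s(\hat x,\alpha_s)(\hat x',\alpha_s)\,s .
\]
The first term is skew-symmetric in $x,x'$ and the second is symmetric. So there is an isomorphism $\phi:H_{1,-c}\to H_{1,c}$ which fixes $G$ and exchanges $x$ with $\hat x$.

Suppose $\bar J\ne0$. Then $\bar J$ contains a vector $w$ spanning $N_{28}$. This vector is fixed by $G$ and killed by $\h^*=\phi(\h)$. Hence $f\mapsto\phi(f).w$ is a homomorphism from $M_{1,-c}(\triv)$ to $\bar J$, with $H_{1,-c}$ acting on $\bar J$ through $\phi$. It sends degree $d$ to degree $28-d$. Its kernel is therefore a proper graded submodule containing $S^{14}\h^*$, which contradicts $L_{1,-c}(\triv)_{14}\ne0$.
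\end{proof}

\subsection{Characters}

\begin{thm}\label{sln}
Let $G=SL_n(\F_q)$, with $q=p^r$ and $n\ge2$. If $n\ge3$ or $p=2$, the character of $L_{t,c}(\triv)$ is given by Theorem \ref{main}, with $c_1=c$ and all other $c_\lambda=0$. If $n=2$ and $p$ is odd, then $L_{0,c}(\triv)=\triv$ for all $c$, and $L_{1,c}(\triv)$ is as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$q$&$c$&character&Hilbert series\\ \hline\hline
$q>3$&not listed below&$\chi_A(z)$&$\big(\frac{1-z^p}{1-z}\big)^2$\\ \hline
$q=3$&$c_Q\ne c_R$, $c_Q+c_R\notin\F_3$&$\chi_S(z)(1-z^{12})(1-z^{18})$&$\frac{(1-z^{12})(1-z^{18})}{(1-z)^2}$\\ \hline\hline
$q=p>3$&$c_Q+c_R=2$&$\sum_{i=0}^{p-2}[S^i\h^*]z^i$&$\sum_{i=0}^{p-2}(i+1)z^i$\\ \hline
$q=p>3$&$c_Q+c_R=-2$&$\sum_{i=0}^{p-1}[S^i\h^*]z^i$&$\sum_{i=0}^{p-1}(i+1)z^i$\\ \hline
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
The first claim was shown in Section \ref{classes}. Let $n=2$ and let $p$ be odd. For $t=0$, Lemma \ref{two} shows that all $D_y$ kill $\h^*$. For $t=1$ and $q>3$, combine Lemmas \ref{two} and \ref{cut}. For $t=1$ and $q=3$, use Proposition \ref{sl23} and \eqref{koszul}.
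\end{proof}

\begin{rem}
Theorems \ref{main} and \ref{sln} contain every entry of the four character tables of \cite{BC}. For $SL_2(\F_3)$ at $t=1$, that paper states the character only for generic $c$. We do not list the remaining characters for this group either, but Proposition \ref{sl23} gives an explicit open set of parameters on which the generic formula holds.
\end{rem}

\end{document}
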